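\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend,noline,ruled]{algorithm2e}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator*{\E}{\mathrm{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}
\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Rav}{\overline{\mathrm{R}}}
\newcommand{\Tour}{\textup{\textsc{Tour}}}

\title{Short Proofs of the Optimal Separation and Strong Direct Sum Theorems for Randomized Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

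\begin{abstract}
We give short proofs of both main theorems of Blais and Brody (2019).
\begin{description}
\item[Bounded-error separation theorem.] An explicit total function $f$ on $N$ bits has $\Rav_\eps(f)=\Omega(\R(f)\log\frac1\eps)$ for all $2^{-N^{1/3}}\le\eps\le\frac13$. The function asks whether some player wins a sudden-death tournament quickly. Its analysis involves no pointers, encodings, or reductions.
\item[Strong direct sum theorem.] Every Boolean function $f$ has $\Rav_\eps(f^k)\ge\frac k4\,\Rav_{\eps/k}(f)$ for all $0\le\eps\le\frac1{20}$. The proof consists of one use of the minimax theorem and one simulation.
\end{description}
The only results that these proofs take from the literature are Hoeffding's inequality and von Neumann's minimax theorem.
\end{abstract}

\section{Introduction}

A randomized query algorithm can be made more reliable by repeating it, and it can solve $k$ instances of a problem by solving each one reliably enough for a union bound. Blais and Brody~\cite{BB19} proved that the first method is optimal for some total function (the \emph{separation} theorem) and that the second is optimal for every function (the \emph{strong direct sum} theorem). Our purpose is to prove both statements, at full strength, by simpler means.

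A \emph{randomized algorithm} is a distribution over the finitely many decision trees that never repeat a query. It computes $f$ \emph{with error $\eps$} if on each input $x$ its answer differs from $f(x)$ with probability at most $\eps$. Among such algorithms, $\R_\eps(f)$ is the least possible bound on the number of queries in every run, and $\Rav_\eps(f)$ is the least possible bound on the expected number of queries on every input. The latter is attained, by compactness. We put $\R(f)=\R_{1/3}(f)$ and $[n]=\{1,\dots,n\}$. Logarithms are to base $2$.

\subsection{Our Results}

\paragraph*{Bounded-Error Separation Theorem}
Majority voting gives $\Rav_\eps(f)\le\R_\eps(f)=O(\R(f)\log\frac1\eps)$. For total functions, Ambainis et al.~\cite{ABBLSS17} showed that zero error can be almost quadratically more expensive than bounded error. Building on their work, Blais and Brody found a total function on $N$ bits that meets the majority-voting bound up to a constant factor when $2^{-(N/\log N)^{1/3}}<\eps\le\frac13$. We obtain the same conclusion in a slightly larger range.

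\begin{theorem}\label{thm:sep}
There are infinitely many $N$ and total functions $f:\bit^N\to\bit$ such that, for all $2^{-N^{1/3}}\le\eps\le\frac13$,
\[
\Rav_\eps(f)=\Omega\big(\R(f)\cdot\log\tfrac1\eps\big).
\]
\end{theorem}

\paragraph*{Strong Direct Sum Theorem}
Write $f^k$ for the function that maps $k$ separate inputs to their $k$ values under $f$. The union bound gives $\Rav_\eps(f^k)\le k\,\Rav_{\eps/k}(f)$. Jain, Klauck, and Santha~\cite{JKS10} and Ben-David and Kothari~\cite{BK18} proved lower bounds that have the factor $k$ but not the reduced error. Blais and Brody obtained both at once. We prove their theorem with an explicit constant.

\begin{theorem}\label{thm:ds}
If $f:\bit^n\to\bit$, $k\ge1$, and $0\le\eps\le\frac1{20}$, then
\[
\Rav_\eps(f^k)\ge\frac k4\cdot\Rav_{\eps/k}(f).
\]
\end{theorem}

This theorem has since been extended to an XOR lemma~\cite{BKLS23} and a direct product theorem~\cite{BB25}, and it has a distributional counterpart~\cite{BKST24}. Suruga~\cite{Sur26} showed that $\Rav_\eps(f^k)/k$ tends to $(1-\eps)\Rav_0(f)$ as $k\to\infty$. We do not use these results in our proofs.

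\subsection{Applications}

Together, the two theorems recover Blais and Brody's answer to a question of Drucker~\cite{Dru12}.

\begin{corollary}\label{cor:klogk}
The functions of Theorem~\ref{thm:sep} satisfy $\R(f^k)=\Theta(k\log k\cdot\R(f))$ for $2\le k\le2^{N^{1/3}}$.
\end{corollary}

As explained in~\cite{BB19}, the lifting theorem of G\"o\"os, Pitassi, and Watson~\cite{GPW17} carries this corollary over to communication complexity. We have nothing to add to that step.

\subsection{Proof Overviews}

\paragraph*{Bounded-Error Separation Theorem}
The proof in~\cite{BB19} passes through two partial functions to a pointer function over a large alphabet. It then encodes that alphabet with resilient functions, so as not to lose a logarithmic factor. We work with bits from the start.

Our input describes a round-robin tournament in which each match ends as soon as someone scores. We ask whether some player wins all of its $n$ matches in $O(n)$ rounds altogether. For the lower bound, we plant such a player in the all-zero input, with geometrically distributed scoring times. An algorithm that spends $d$ queries on this player overlooks it with probability at least $2^{-d}$, and Jensen's inequality finishes the argument. For the upper bound, the players challenge a current leader in random order. The leader is granted a constant number of rounds per challenger, may save the unused ones, and is replaced when it fails to win with what it has.

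Tournaments of this kind come from recent work on certificate complexity, and our function is a pared-down version of the ones used there. Pabbaraju's unambiguous DNF~\cite{Pab26} compares two blocks by the positions of their first ones in random orderings. Ben-David and Kothari~\cite{BK26} give each pair its own race and bound the winner's total delay, as we do. Their input also contains athlete labels and written proofs of victory, and their algorithm makes $O(n\log n)$ queries.

The closest algorithm is that of Ambainis, Iraids, and Kokainis~\cite{AIK26}, who compute a variant of Pabbaraju's function with $O(n)$ queries. Their function could also be used to prove Theorem~\ref{thm:sep}; compare the remark in Section~\ref{sec:sep-proof}. Their algorithm already has a leader, random challengers, and a final check. It relies on a probabilistic construction of position lists, on a random walk that tests the leader's density, and on an analysis of the expected running time. The budget rule replaces all three, and it makes the query bound immediate.

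\paragraph*{Strong Direct Sum Theorem}
As in~\cite{BB19}, which follows Molinaro, Woodruff, and Yaroslavtsev~\cite{MWY13}, we hide the real input among $k-1$ sampled inputs and check answers that we already know. Such checks are also familiar from hardness amplification~\cite{CHS05}. When a check fails, we fall back on an algorithm that is good on every input. Suruga~\cite{Sur26} does this with a zero-error algorithm, and fallbacks also appear in Sherstov's work on information complexity~\cite{She26}.

Two choices make the argument short. First, we keep the position of the real input random and check \emph{all} the other answers. A mistake then goes unnoticed only if it is the sole mistake and lands on our position, which divides the error by $k$. Second, we fall back on the optimal $\frac\eps k$-error algorithm itself, and we measure queries and error together in units of that algorithm's guarantees. (Ben-David and Blais~\cite{BB25} also merge cost and success into one score, of a different form.) What remains is a single linear inequality. There is no model with aborts, no chain rule, no truncation, and no selection of a good coordinate.

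\section{Bounded-Error Separation Theorem}

We define the function in Section~\ref{sec:tour}, bound its complexity in Sections~\ref{sec:lb} and~\ref{sec:ub}, and compare the bounds in Section~\ref{sec:sep-proof}.

\subsection{Tournament Function}\label{sec:tour}

There are $n+1$ players. For each ordered pair $(i,j)$ of distinct players and each $t\in[4n]$, an input bit $x_{i,j,t}$ says whether $i$ scores against $j$ in round $t$. This bit \emph{belongs to} $i$. The input length is $N=4n^2(n+1)$.

The \emph{match} between $i$ and $j$ ends with the first round in which either of them scores, or after $4n$ rounds if neither does. A player \emph{wins} the match if it is the only one to score in the last round played. Following a match costs two queries per round.

A \emph{champion} is a player who wins all $n$ of its matches, in at most $4n$ rounds in total. Define the total function $\Tour:\bit^N\to\bit$ by
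\[
\Tour(x)=1\iff x\text{ has a champion.}
\]

\subsection{Lower Bound on the Query Complexity of Tour}\label{sec:lb}

Hoeffding's inequality~\cite{Hoe63} states that a sum of $m$ independent random bits falls $d\ge0$ or more below its mean with probability at most $e^{-2d^2/m}$.

\begin{lemma}\label{lem:lb}
For $0\le\eps\le\frac13$, the quantity $q=\Rav_\eps(\Tour)$ satisfies
$2^{-q/(n+1)}\le2\eps+e^{-n/2}$.
\end{lemma}

\begin{proof}
Let $\cA$ be an optimal algorithm, and let $Q$ be the random set of bits that it queries on the input $0^N$, which has no champion. Let $Q_i$ consist of the bits in $Q$ that belong to $i$.

Independently of $\cA$, choose a uniformly random player $w$ and, for $j\ne w$, independent times $T_j$ with $\Pr[T_j=t]=2^{-t}$ for $t\ge1$. Define an input $y$ by setting $y_{w,j,T_j}=1$ whenever $T_j\le4n$, and all other bits to $0$. If $\sum_jT_j\le4n$, then $w$ is a champion of $y$. The sum is distributed as the time of the $n$th head in a sequence of fair coin tosses, so
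\[
\Pr[\Tour(y)=0]\le\Pr[\text{fewer than $n$ heads in $4n$ tosses}]\le e^{-n/2}.
\]

Each $T_j$ avoids any given set of $d$ times with probability at least $1-(2^{-1}+\dots+2^{-d})=2^{-d}$. Conditioning on $Q$ and $w$, multiplying over $j$, and applying Jensen's inequality, we get
\[
\Pr[y\text{ is zero on }Q]\ge\E\big[2^{-|Q_w|}\big]\ge2^{-\E|Q_w|}\ge2^{-q/(n+1)}.
\]
When $y$ is zero on $Q$, the tree chosen by $\cA$ gives the same answer on $y$ as on $0^N$. In that case it errs on $0^N$, or it errs on $y$, or $\Tour(y)=0$. These three events have total probability at most $2\eps+e^{-n/2}$.
\end{proof}

\subsection{Upper Bound on the Query Complexity of Tour}\label{sec:ub}

We need to know that a champion's long matches are unlikely to come early. This is a discrete form of the Hardy--Littlewood maximal inequality (see Riesz~\cite{Rie32}), and we include the standard covering proof.

\begin{lemma}\label{lem:prefix}
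List $n$ nonnegative numbers with sum at most $4n$ in uniformly random order. With probability at least $\frac23$, for every $s\in[n]$ the first $s$ of them sum to at most $24s$.
\end{lemma}

\begin{proof}
A uniform order remains uniform after a random rotation. So it is enough to fix an order $a_1,\dots,a_n$ and show that at most $n/3$ of its $n$ rotations fail. Put $a_{n+i}=a_i$, and call $i\in[n]$ \emph{bad} if the rotation starting at $i$ fails. Each bad $i$ is the left endpoint of an interval $I_i\subseteq[2n]$ on which the numbers average more than $24$. Repeatedly select $I_i$ for the least bad $i$ not yet covered. The selected intervals are disjoint and cover all bad indices. Hence $24\cdot\#\{\text{bad }i\}\le a_1+\dots+a_{2n}\le8n$.
\end{proof}

\begin{algorithm}[ht]
\caption{FindChampion($x$)}\label{alg}
$p_0,\dots,p_n\gets$ the players in uniformly random order\;
$\mathit{leader}\gets p_0$ and $b\gets0$\;
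\For{$s=1,\dots,n$}{
  $b\gets b+24$\;
  follow the match between $\mathit{leader}$ and $p_s$ for at most $b$ rounds\;
  \eIf{$\mathit{leader}$ wins it in some round $t\le b$}{
    $b\gets b-t$\;
  }{
    $\mathit{leader}\gets p_s$ and $b\gets0$\;
  }
}
follow the $n$ matches of $\mathit{leader}$ in turn, for at most $4n$ rounds in total\;
\Return $1$ if $\mathit{leader}$ was seen to win all of them, and $0$ otherwise\;
\end{algorithm}

\begin{lemma}\label{lem:ub}
$\R(\Tour)\le56n$.
\end{lemma}

\begin{proof}
Consider Algorithm~\ref{alg}. Every round followed in the loop is paid for from the budget $b$, which receives $24n$ units in all. The final check follows at most $4n$ more rounds. So the algorithm makes at most $56n$ queries. It accepts exactly when the last leader is a champion, and in particular it never accepts a $0$-input.

Suppose that $w$ is a champion. Nobody wins against $w$, so $w$ becomes the leader, with $b=0$, when its turn comes. Read the list $p_0,\dots,p_n$ cyclically, starting just after $w$. This puts the $n$ opponents of $w$ in uniformly random order, and the remaining challengers form a prefix of that order. By Lemma~\ref{lem:prefix}, with probability at least $\frac23$, the matches of $w$ against its first $s$ opponents take at most $24s$ rounds for every $s$. Then the budget always suffices, and $w$ is the last leader.
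\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:sep}}\label{sec:sep-proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take $f=\Tour$ with $n\ge4$. Since $N\le8n^3$, we have $\eps\ge4^{-n}$, and so $e^{-n/2}\le\eps^{1/3}$. The number $\gamma=2\eps+e^{-n/2}$ is thus at most $3\eps^{1/3}$. It is also at most $\frac23+e^{-2}<\frac56$. Hence $\gamma^8\le(\frac56)^7\cdot3\eps^{1/3}\le\eps^{1/3}$, and Lemmas~\ref{lem:lb} and~\ref{lem:ub} give
\[
\Rav_\eps(f)\ge n\log\tfrac1\gamma\ge\tfrac n{24}\log\tfrac1\eps=\Omega\big(\R(f)\cdot\log\tfrac1\eps\big).\qedhere
\]
\end{proof}

\begin{remark}
At the price of explicitness, sharing bits between matches as in~\cite{Pab26,AIK26} widens the range of $\eps$. Substitute $x_{i,j,t}=z_{i,\pi(j,t)}$, where the $\pi(j,t)\in[n]$ are independent and uniform. This gives a total function $g$ on $N'=n(n+1)$ bits with $\R(g)\le56n$. In Lemma~\ref{lem:lb}, plant a uniformly random row $z_w$ in the zero input. Given $Q$ and $w$, it is zero on $Q$ with probability $2^{-|Q_w|}$. By Hoeffding's inequality, the row has at least $n/3$ ones except with probability $e^{-n/18}$. For any such row, the bits $x_{w,j,t}$ are independent over the choice of $\pi$, with a common mean of at least $\frac13$, so $w$ is a champion except with probability $e^{-n/18}$. Thus for some $\pi$, Lemma~\ref{lem:lb} holds for $g$ with $2e^{-n/18}$ in place of $e^{-n/2}$. For large $n$, the separation follows for all $2^{-\sqrt{N'}}\le\eps\le\frac13$.
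\end{remark}

\section{Strong Direct Sum Theorem}

We choose a hard distribution in Section~\ref{sec:hard}, give the simulation in Section~\ref{sec:ds-proof}, and deduce Corollary~\ref{cor:klogk} in Section~\ref{sec:cor}.

\subsection{A Hard Distribution}\label{sec:hard}

Let $\cost_\mu(\cC)$ and $\err_\mu(\cC)$ be the expected number of queries and the probability of error of an algorithm $\cC$ for $f$ on an input drawn from $\mu$. Von Neumann's minimax theorem states that $\min_u\max_v u^{\top}Mv=\max_v\min_u u^{\top}Mv$ for every finite real matrix $M$, where $u$ and $v$ range over probability vectors.

\begin{lemma}\label{lem:hard}
Suppose that $\delta>0$ and $r=\Rav_\delta(f)>0$. There is a distribution $\mu$ under which every randomized algorithm $\cC$ satisfies
\[
\frac{\cost_\mu(\cC)}r+\frac{\err_\mu(\cC)}\delta\ge1.
\]
\end{lemma}

\begin{proof}
Charge a decision tree $1/r$ for each query and $1/\delta$ for a wrong answer. By the definition of $r$, every randomized algorithm has an input on which it errs with probability more than $\delta$ or makes at least $r$ queries in expectation. Its expected charge on that input is at least $1$. Now apply the minimax theorem to the matrix of charges, with rows indexed by trees and columns by inputs.
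\end{proof}

\subsection{Proof of Theorem~\ref{thm:ds}}\label{sec:ds-proof}

Suppose first that $\eps>0$. Put $\delta=\eps/k$, $r=\Rav_\delta(f)$, and $q=\Rav_\eps(f^k)$. We may assume that $r>0$. Take $\mu$ from Lemma~\ref{lem:hard}, and let $\cB$ be an algorithm that attains $\Rav_\delta(f)$. Let $\cA$ output the coordinatewise majority of three independent runs of an algorithm that attains $\Rav_\eps(f^k)$. On every input, $\cA$ makes at most $3q$ queries in expectation and errs with probability at most $\eta=3\eps^2$.

Define an algorithm $\cC$ for $f$ as follows. On input $x$:
\begin{enumerate}
\item Choose $i\in[k]$ uniformly. Set $y^{(i)}=x$, and draw $y^{(j)}\sim\mu$ independently for $j\ne i$.
\item Simulate $\cA$ on $y=(y^{(1)},\dots,y^{(k)})$. Only its queries to $y^{(i)}$ require queries to $x$.
\item If the $j$th answer equals $f(y^{(j)})$ for every $j\ne i$, output the $i$th answer. Otherwise run $\cB$ on $x$ with fresh randomness and output its answer.
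\end{enumerate}

Let $x\sim\mu$. Then $y\sim\mu^k$ whatever the value of $i$, so $y$ and the run of $\cA$ are jointly independent of $i$. This has two consequences. Step~2 makes at most $3q/k$ queries to $x$ in expectation. Also, the set of coordinates on which $\cA$ is wrong equals $\{i\}$ with probability at most $\eta/k$, and only then does $\cC$ pass on a wrong answer of $\cA$.

Step~3 calls $\cB$ only when $\cA$ errs, and the guarantees of $\cB$ hold for every $x$. Therefore
\[
\cost_\mu(\cC)\le\frac{3q}k+\eta r
\qquad\text{and}\qquad
\err_\mu(\cC)\le\frac\eta k+\eta\delta.
\]
By Lemma~\ref{lem:hard} and the assumption $\eps\le\frac1{20}$,
\[
1\le\frac{3q}{kr}+\frac\eta\eps+2\eta=\frac{3q}{kr}+3\eps+6\eps^2\le\frac{3q}{kr}+\frac14.
\]
Thus $q\ge kr/4$.

For the case $\eps=0$, we now know that $\Rav_0(f^k)\ge\Rav_{k\delta}(f^k)\ge\frac k4\Rav_\delta(f)$ for all small $\delta>0$. As $\delta\to0$, optimal $\delta$-error algorithms for $f$ have a limit point, since they are distributions on a fixed finite set. That limit has zero error and makes at most $\frac4k\Rav_0(f^k)$ queries in expectation on every input.\qed

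\subsection{Proof of Corollary~\ref{cor:klogk}}\label{sec:cor}

For the upper bound, solve each instance with error $\frac1{3k}$ by majority voting. For the lower bound, a constant number of repetitions reduces the error of an algorithm for $f^k$ from $\frac13$ to $\frac1{20}$. So Theorem~\ref{thm:ds} gives $\R(f^k)=\Omega(k\,\Rav_{1/(20k)}(f))$. Theorem~\ref{thm:sep}, applied with $\eps=\min\{\frac13,\frac1k\}\ge\frac1{20k}$, shows that this is $\Omega(k\log k\cdot\R(f))$.\qed

\section{Conclusions and Open Problems}

The separation theorem comes down to a champion who is easy to find with constant probability but hard to rule out with high confidence. The direct sum theorem comes down to the fact that a lone mistake hits a random coordinate with probability $1/k$. Most of the constant lost in the second proof is due to the three-fold repetition, and we do not know how much of that loss is necessary.

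\begin{oproblem}
Given $0<\eps\le\frac1{20}$, what is the largest $c$ such that $\Rav_\eps(f^k)\ge ck\,\Rav_{\eps/k}(f)$ for all $f$ and $k$? Theorem~\ref{thm:ds} and Suruga's limit formula place it between $\frac14$ and $1-\eps$.
\end{oproblem}

\end{document}
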